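# Perfect Coordination in the Multi-Choice Minority Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the minority game with $K$ options in which each of $N$ players is a perceptron with $K$-state Potts inputs. The best known configuration of weights for general $K$, a regular simplex, leaves fluctuations of order $\sqrt N$ in the occupancies. We prove that these fluctuations can be removed. For every $K$ and all large $N$ there are fixed weights on $O(\ln N)$ inputs such that, with probability at least $1-N^{-c}$, every option is chosen by $\lfloor N/K\rfloor$ or $\lceil N/K\rceil$ players. The mean minority size and the mean square fluctuation then lie within $N^{-c}$ of their absolute bounds. For $K\ge3$ a logarithmic memory is necessary, and no configuration with Gaussian local fields improves on the order $\sqrt N$.

## I. Introduction

The minority game [1] describes agents who compete for a limited resource using only public information. Its efficiency is measured by how evenly the agents spread over the options. Metzler, Kinzel and Kanter [2] represented the agents by perceptrons, and Ein-Dor, Metzler, Kanter and Kinzel [3] extended that model to $K$ options.

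Ref. [3] identifies the optimum among configurations that treat all players alike. The weight vectors form a regular simplex, which a Hebbian rule approaches at small learning rates. The mean square deficit of the minority is then smaller than for random players by a factor $\Gamma_K$. This factor is about $2.75$ for $K=2$ and tends to $1$ for large $K$, so the deficit remains of order $\sqrt N$. The later account in [4] gives the same optimum, and we know of no better one for this model at general $K$.

Other multi-choice games give the players more freedom. Decision tables, studied by Chow and Chau [5,6], can name a particular option. The stochastic players of [7] remember their own last move, and simulations of their multi-choice version show nearly optimal coordination [8]. A Potts perceptron can do neither. Its decision depends only on the common input and commutes with every relabelling of the options, so the players cannot simply be assigned to fixed options. For $K=2$ one can pair each weight vector with its negative, as in the crowd–anticrowd picture [9]. For general $K$ no such pairing is available.

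Here we determine the optimum over all weights. It is perfect coordination, for every $K$.

The construction borrows several ideas. Our balance condition resembles min-wise independence [10]. Alternating sums over tie-breaking orders appear in the work of Block and Marschak [11]. That choice probabilities are the gradient of an expected maximum is the Williams–Daly–Zachary theorem [12]. Setting aside a reserve that later removes rounding errors is the absorbing method of combinatorics [13]. The versions we need are proved below.

Section II defines the game and states the results. Section III treats the reference case of Gaussian fields. Section IV constructs the optimal weights. Section V discusses the memory they require and the repeated game, and Section VI gives a summary and an outlook.

## II. The model

We use the model of [3]. The common input $x=(x_1,\dots,x_M)$ has independent components, uniform on $\{1,\dots,K\}$. Player $i$ has weights $w_{ij}$, computes the fields

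$$h_{ia}=\sum_{j=1}^M w_{ij}\,\delta_{x_j,a},\qquad a=1,\dots,K, \tag{1}$$

and chooses the option $\sigma_i$ with the largest field. Let $N_a$ be the number of players choosing $a$. The least occupied option wins, with lots drawn if there are several. The global profit increases with $N_{\min}=\min_aN_a$. The fluctuations are measured by

$$D=\sum_{a=1}^K(N_a-N/K)^2,\qquad \langle\epsilon^2\rangle=\frac{\langle D\rangle}{NK}. \tag{2}$$

Write $s=N \bmod K$. Whatever strategies are used,

$$N_{\min}\le\lfloor N/K\rfloor,\qquad D\ge s(K-s)/K. \tag{3}$$

Both bounds are attained when every $N_a$ equals $\lfloor N/K\rfloor$ or $\lceil N/K\rceil$. We call such an outcome *balanced*.

**Theorem 1.** *For every $K\ge2$ there are positive constants $c$, $C$, $N_0$ with the following property. If $N\ge N_0$ and $M\ge C\ln N$, there are weights for which, with probability at least $1-N^{-c}$, every player has a unique largest field and the outcome is balanced. Moreover, for any rule that resolves ties between fields,*

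$$\langle N_{\min}\rangle\ge\lfloor N/K\rfloor-N^{-c},\qquad \langle D\rangle\le \frac{s(K-s)}{K}+N^{-c}. \tag{4}$$

**Theorem 2.** *Let $K\ge3$ and $N\ge9$, and let each player resolve ties uniformly and independently. Then all weights satisfy $\langle D\rangle\ge NK^{1-M}/4$.*

These results have the following consequences.

(a) The deficit of the minority drops from order $\sqrt N$ to its unavoidable rounding value. The gain over random players, a bounded factor $\Gamma_K$ in [3], now grows at least linearly with $N$.

(b) Theorem 1 covers the regime $M>N$ of [3], but needs only logarithmic memory. By Theorem 2, bounded fluctuations require $M\ge\log_KN-O(1)$ when $K\ge3$. The order $\ln N$ is therefore sharp.

(c) A balanced outcome maximizes every score $\sum_af(N_a)$ with $f$ concave. The same weights therefore serve for all these non-Boolean scores.

Throughout, $K$ is fixed and constants may depend on it. We write $\mathbf e_a$ for the unit vectors of $\mathbb R^K$, $\mathbf 1$ for their sum, and $\mathbf u=\mathbf 1/K$. Unit vectors in weight space are $\mathbf d_j$, and $|\cdot|$ is the maximum norm.

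## III. The Gaussian case

The calculation of [3] applies to weights spread over many inputs, for which the fields are Gaussian. Up to a shift common to all options and a rescaling, they are $h_{ia}=\mathbf w_i\cdot\boldsymbol\zeta_a$. Here the $\mathbf w_i$ are unit vectors and the $\boldsymbol\zeta_a$ are independent standard Gaussian vectors.

Let $R_{ij}=\mathbf w_i\cdot\mathbf w_j$, and let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Random players have $\langle\epsilon^2\rangle=(K-1)/K^2$. For the simplex, $R_{ij}=-1/(N-1)$ for $i\ne j$, and Ref. [3] finds at large $N$

$$\langle\epsilon^2\rangle=\frac{K-1}{K^2}-K(K-1)\Big[\int\varphi^2\,\Phi^{K-2}\Big]^2. \tag{5}$$

A standard second-order argument shows that no other choice of overlaps changes the order of the fluctuations.

**Proposition 1.** *For $K\ge3$ and Gaussian fields, every configuration satisfies*

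$$\langle\epsilon^2\rangle\ge\binom{K-1}{2}\gamma^2>0,\qquad \gamma=\int\varphi^3\,\Phi^{K-3}. \tag{6}$$

*Proof.* The products $\zeta_{bk}\zeta_{b'l}$ with $2\le b<b'\le K$ are orthonormal and have mean zero. Conditioning on $h_{i1}$ gives $\langle\delta_{\sigma_i,1}\zeta_{bk}\zeta_{b'l}\rangle=\gamma\,w_{ik}w_{il}$. By Bessel's inequality,

$$\operatorname{Var}N_1\ge\binom{K-1}{2}\gamma^2\sum_{k,l}\Big(\sum_iw_{ik}w_{il}\Big)^2=\binom{K-1}{2}\gamma^2\sum_{i,j}R_{ij}^2.$$

The last sum is at least $N$, and $\langle\epsilon^2\rangle=\operatorname{Var}N_1/N$ by symmetry. ∎

To do better, the players must exploit the discreteness of the inputs. For $K=3$ this can be done by hand. Take

$$\mathbf w_1=\mathbf d_1,\qquad \mathbf w_{2}=-\mathbf d_1+\sum_{j\ge2}3^{1-j}\mathbf d_j,\qquad \mathbf w_{3}=-\mathbf d_1-\sum_{j\ge2}3^{1-j}\mathbf d_j. \tag{7}$$

In the last two vectors, each weight exceeds in modulus the sum of the moduli of all later ones. On every non-constant input, the first player therefore chooses $x_1$, the second chooses the first symbol different from $x_1$, and the third chooses the remaining option. With $N/3$ copies of each and random ties, $\langle D\rangle=N3^{-M}$. This is within a factor $4/3$ of the bound in Theorem 2. General $K$ requires a different construction.

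## IV. The optimal case

We first find signed combinations of players that transfer one player between two options on prescribed inputs and do nothing otherwise. Negative numbers of players do not exist, so such combinations must be drawn from an existing population. That population has an imbalance of its own, which must also be cancelled. Subsections B–D achieve this exactly for a continuum of players, and Subsection E passes to finite $N$.

### A. Selectors

Let $I$ be a finite set of sites, and let $\xi$ assign an option to each site. For $v\in\mathbb R^I$, the field $h_a(v)$ is the sum of $v_i$ over the sites with $\xi_i=a$.

A *selector* is an ordered list of triples $(S_m,i_m,Y_m^*)$, $m=1,\dots,K$. The $S_m$ are disjoint subsets of $I$, the site $i_m\in S_m$ is called *pointer* $m$, and the $Y^*_m$ are non-negative integers with sum $|I|$. The selector *recognizes* $\xi$ if there are distinct options $a_1,\dots,a_K$ such that, for each $m$, $\xi$ equals $a_m$ on $S_m$ and takes the value $a_m$ exactly $Y_m^*$ times on $I$.

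For a sign vector $\varsigma=(\varsigma_3,\dots,\varsigma_K)$ put $\chi(\varsigma)=\prod_{m\ge3}(-\varsigma_m)$. For $K=2$ there is one empty sign vector, with $\chi=1$.

**Lemma 1.** *To each selector one can assign weight vectors $v^\varsigma$ whose fields are multiples of $2^{-K}$, and whose largest field is attained either by one option or by exactly the two options $\xi_{i_1}$ and $\xi_{i_2}$. Let $T_\varsigma(\xi)$ be the indicator of the second case. Then*

$$\sum_\varsigma\chi(\varsigma)\,T_\varsigma(\xi)=\begin{cases}1&\text{if the selector recognizes }\xi,\\0&\text{otherwise.}\end{cases} \tag{8}$$

*The assignment commutes with permutations of the sites.*

*Proof.* Put $\beta=|I|+1$. Let $g_i=1+\beta^m$ for $i\in S_m$, and $g_i=1$ at all other sites. Define

$$y_m=Y_m^*+|S_m|\beta^m,\qquad \Omega=1+\sum_ig_i+\sum_my_m,$$

$$v^\varsigma=g+\sum_{m=1}^K(\Omega-y_m+\varepsilon_m)\,\mathbf d_{i_m}, \tag{9}$$

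where $\varepsilon_1=\varepsilon_2=0$ and $\varepsilon_m=2^{-m}\varsigma_m$ for $m\ge3$.

By the choice of $\Omega$, an option carrying more pointers has a larger field than one carrying fewer. Two maximal options therefore carry the same positive number of pointers.

If either carried a pointer $m\ge3$, their fields would differ by an integer plus a non-empty signed sum of distinct numbers $2^{-m}$. Such a sum is non-zero and smaller than $1/4$ in modulus, so the fields could not be equal. Hence one option carries only pointer 1 and the other only pointer 2. It follows that all $a_m=\xi_{i_m}$ are distinct.

For distinct $a_m$, define the integers

$$q_m=[h_{a_m}(g)-y_m]-[h_{a_1}(g)-y_1].$$

The tie occurs exactly when $q_2=0$ and $q_m+\varepsilon_m<0$ for all $m\ge3$. The latter condition reads $q_m\le0$ for $\varsigma_m=-1$, and $q_m<0$ for $\varsigma_m=+1$. The alternating sum in (8) is thus $1$ if the $a_m$ are distinct and all $q_m$ vanish, and $0$ otherwise.

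Since $\sum_ah_a(g)=\sum_my_m$, all $q_m$ vanish exactly when $h_{a_m}(g)=y_m$ for all $m$. In base $\beta$, the digits of $h_a(g)$ are the numbers of occurrences of $a$ in $I,S_1,\dots,S_K$. These equations therefore say that $\xi$ is recognized. ∎

### B. Teams and their linear response

Use only $n$ of the inputs. Let $Y_a$ be the number of them equal to $a$, and put $p=Y/n$. Set $r=2K-1$.

A *type* $\tau=(t,\kappa)$ consists of $r$ real numbers $t_l$, one for each *slot* $l$, and a real number $\kappa$. Types with fewer slots are padded with zeros. The *team* of type $\tau$ consists of the $n^r$ players

$$\mathbf w=\frac\kappa n\sum_{j=1}^n\mathbf d_j+\sum_{l=1}^rt_l\,\mathbf d_{j_l},\qquad (j_1,\dots,j_r)\in\{1,\dots,n\}^r. \tag{10}$$

With $\xi_l=x_{j_l}$, such a player has the fields $\kappa p_a+\sum_{l:\xi_l=a}t_l$. Denote the winning option by $\sigma(\tau,\xi,p)$. In the absence of ties, the occupancy vector of the team is exactly $n^r\mathbf A_\tau(p)$, where

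$$\mathbf A_\tau(p)=\sum_\xi\Big(\prod_lp_{\xi_l}\Big)\mathbf e_{\sigma(\tau,\xi,p)}. \tag{11}$$

This expression does not involve $n$. For a measure $\nu$ on types, we call $\mathbf A_\nu=\int\mathbf A_\tau\,d\nu$ its *response*. For all measures used below, ties have measure zero at each $p$ considered.

A *flow* is a smooth map $V$ from the plane $\sum_ap_a=1$ to $\mathbb R^K$ that satisfies $\sum_aV_a=0$ and commutes with permutations of the options. Let $\|V\|$ be the supremum of its derivatives of orders $0,\dots,K$. We put $z=p-\mathbf u$. For a permutation $\pi$, the vector $p^\pi$ has components $p_{\pi(m)}$.

For integers $k_1,\dots,k_K\ge1$ with $\sum k_m\le r$, define the flow

$$F_{\mathbf k}(p)=\sum_{\pi}(\mathbf e_{\pi(2)}-\mathbf e_{\pi(1)})\,(p_{\pi(2)}-p_{\pi(1)})\prod_mp_{\pi(m)}^{k_m}. \tag{12}$$

**Lemma 2.** *(i) For each $\mathbf k$ there is a polynomial flow $P_{\mathbf k}$ such that, for every real $\lambda$, some probability measure on types has response $\mathbf u+P_{\mathbf k}+\lambda F_{\mathbf k}$ wherever $|\lambda||z|<2^{-K}$.*

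*(ii) Every flow $U$ defined near $\mathbf u$ agrees with a linear combination of the $F_{\mathbf k}$ up to $O(|z|^{K+1})$.*

The point of (i) is that $P_{\mathbf k}$ does not depend on $\lambda$. A population of fixed size can supply an arbitrarily large multiple of $F_{\mathbf k}$, at the price of a smaller range of $p$.

*Proof.* (i) Partition $\sum k_m$ slots into sets $S_m$ of sizes $k_m$. Apply Lemma 1 to these slots, with $Y_m^*=k_m$ and any pointers. Draw $\varsigma$ uniformly, draw $\theta$ uniformly from $[-2^{-K-1},2^{-K-1}]$, and take

$$t=v^\varsigma+\theta\,\mathbf d_{i_2},\qquad \kappa=\chi(\varsigma)\lambda/4.$$

In the stated range, $|\kappa(p_b-p_a)|<2^{-K-1}$ for all options $a,b$. The terms in $\theta$ and $\kappa$ change each difference of fields by less than $2^{-K}$. They therefore matter only when $v^\varsigma$ has a tie between $a=\xi_{i_1}$ and $b=\xi_{i_2}$. In that case $b$ wins with probability

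$$\tfrac12+2^{K-2}\chi(\varsigma)\,\lambda\,(p_b-p_a).$$

Let $\mathbf u+P_{\mathbf k}$ be the response obtained by splitting these ties evenly. Average the remaining term over the $2^{K-2}$ sign vectors. By (8), only the $\xi$ that equal $\pi(m)$ on each $S_m$, for some permutation $\pi$, survive. They contribute $\lambda F_{\mathbf k}$.

(ii) By symmetry, $U_2-U_1$ vanishes when $p_1=p_2$. Near $\mathbf u$ we can therefore write

$$U_2-U_1=(p_2-p_1)\,p_1\cdots p_K\,Q(p)$$

with $Q$ smooth. Replace $Q$ by its Taylor polynomial of degree $K-1$ at $\mathbf u$. This gives

$$U_2-U_1=(p_2-p_1)\sum_{\mathbf k}c_{\mathbf k}\prod_mp_m^{k_m}+O(|z|^{K+1}),$$

with $k_m\ge1$ and $\sum k_m\le2K-1$. Evaluate this at $p^\pi$, multiply by $\mathbf e_{\pi(2)}-\mathbf e_{\pi(1)}$, and sum over $\pi$. Up to $O(|z|^{K+1})$,

$$\sum_{\mathbf k}c_{\mathbf k}F_{\mathbf k}=(K-2)!\sum_{a\ne b}(\mathbf e_b-\mathbf e_a)(U_b-U_a)=2K(K-2)!\;U.\qquad∎$$

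### C. Smooth corrections

Lemma 2 controls the response to finite order in $z$. The next population can produce any sufficiently small flow exactly.

**Lemma 3.** *There are a finite positive measure $\nu_0$ on types, with smooth response, and a number $\eta_0>0$ with the following property. For every flow $V$ supported in $|z|\le1/(2K)$ with $\|V\|\le\eta_0$, some positive measure of the same mass as $\nu_0$ has response $\mathbf A_{\nu_0}+V$ at all probability vectors $p$.*

*Proof.* Let $L=2K+1$. Choose a smooth function $\psi\ge0$ on $\mathbb R^K$ that equals $1$ for $|\theta|\le2K$ and vanishes for $|\theta|\ge L$. We use two families of types, both with $\kappa=1$.

- Family 0 has $K$ slots, again called pointers, with $t_m=10L+\theta_m$.
- Family 1 is the same, except that an amount $3L$ is moved from pointer 1 to an extra slot.

The measure $\nu_0$ gives each family the density $\psi(\theta)$.

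On the support of $\psi$, the winner always carries a pointer. For fixed $\xi$, each relevant term $p_a$ can be absorbed by shifting $\theta_m$ for one pointer $m$ carried by $a$. After this shift, $p$ enters the integral over $\theta$ only through $\psi$. Hence $\mathbf A_{\nu_0}$ is smooth.

*A signed density.* Extend $z$ to $\mathbb R^K$ by $z=p-\bar p\,\mathbf 1$, where the bar denotes the mean of the components. Let $f$ be a smooth function on $\mathbb R^K$ that is constant along $\mathbf 1$ and supported in $|z|\le1$. Fix a smooth function $\phi_0$, supported in $[-1,1]$, with integral $1$. Let $\Lambda_m$ translate functions by $2(\mathbf e_1-\mathbf e_m)$, and define

$$G_0(\theta)=-f(-\theta)\,\phi_0(\bar\theta),\qquad G=\prod_{m=2}^K(1-\Lambda_m)\,G_0,\qquad \rho=\partial_1\cdots\partial_KG. \tag{13}$$

Then $G$ is supported in $|\theta|\le2K$, $\int\rho=0$, and $\sup|\rho|\le\text{const}\cdot\|f\|$.

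We compute $\int\rho(\theta)\,\mathbf e_\sigma\,d\theta$ for fixed $\xi$ in either family. It vanishes in three cases.

1. Pointer 1 shares its option with a pointer $m\ne1$. The fields are then invariant under $\Lambda_m$, and $\rho$ contains the factor $1-\Lambda_m$.
2. Pointer 1 shares its option with no other pointer, but two other pointers share an option. That option has field at least $18L$, whereas the option of pointer 1 has at most $11L+1$. The winner does not depend on $\theta_1$, and $\rho$ is a derivative with respect to $\theta_1$.
3. All pointers carry distinct options, but the extra slot accompanies a pointer $m\ne1$. That option has field at least $12L$, and all others have at most $11L+1$. The winner is constant.

In the remaining case, pointer $m$ carries $\pi(m)$ for a permutation $\pi$, and the extra slot, if present, accompanies pointer 1. The field of option $\pi(m)$ is $10L+\theta_m+q_m$, with $q=p^\pi$. The integral is then the gradient with respect to $p$ of

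$$J(q)=\int\rho(\theta)\max_m(\theta_m+q_m)\,d\theta .$$

For a large constant $H$, the maximum equals $H-\int_{-H}^H\prod_m\Theta(y-q_m-\theta_m)\,dy$, where $\Theta$ is the step function. Integrating over $\theta$ first gives

$$J(q)=-\int G(y\mathbf 1-q)\,dy=f(q). \tag{14}$$

To see the last equality, note that each translated copy of $G_0$ is supported where $\theta_1-\theta_m\ge2$ for some $m$. It therefore misses the line $y\mathbf 1-q$ for all $q$ in a neighbourhood of the probability simplex. The copy $G_0$ itself gives $f(q)$.

Now use a function $f_0$ in family 0 and a function $f_1$ in family 1. With $\Pi=p_1\cdots p_K$, the signed densities change the response by

$$\Pi\sum_\pi\Big(\nabla_p\big[f_0(p^\pi)\big]+p_{\pi(1)}\nabla_p\big[f_1(p^\pi)\big]\Big). \tag{15}$$

*Choice of $f_0$ and $f_1$.* Let $W=V/\Pi$ on the plane $\sum p_a=1$, and extend it to be constant along $\mathbf 1$. Take

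$$f_0=\frac{W\cdot z}{K!},\qquad f_1=-\frac{W_1}{(K-1)!}.$$

Then (15) equals $\Pi\,[\nabla(W\cdot z)-\sum_ap_a\nabla W_a]$. Since $\sum_aW_a=0$, we have

$$\nabla(W\cdot z)=W+\sum_az_a\nabla W_a=W+\sum_ap_a\nabla W_a.$$

The change is therefore $\Pi W=V$.

On the support of $V$, the product $\Pi$ is bounded away from zero. For small enough $\eta_0$, both signed densities thus satisfy $|\rho|\le1$. The densities $\psi+\rho$ are then non-negative and have the same mass as $\psi$. ∎

### D. A continuum of players with prescribed response

Fix a smooth, permutation-symmetric cutoff $\omega(z)$ that equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$.

**Proposition 2.** *There are $\delta,\eta>0$ such that, for every flow $V$ with $\|V\|\le\eta$, some probability measure $\nu$ on types satisfies*

$$\mathbf A_\nu(p)=\mathbf u+V(p)\qquad\text{whenever } |z|\le\delta. \tag{16}$$

*Proof.* Add to $\nu_0$ one measure from Lemma 2(i) for each $\mathbf k$, with parameter $\lambda_{\mathbf k}$. Let $Z$ be the total mass. Near $\mathbf u$ the total response is $Z\mathbf u+E$, where

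$$E=U+\sum_{\mathbf k}\lambda_{\mathbf k}F_{\mathbf k}.$$

Neither $Z$ nor the flow $U$ depends on the $\lambda_{\mathbf k}$. By Lemma 2(ii), we can fix these numbers so that $E=O(|z|^{K+1})$.

The derivatives of $E$ of order $j\le K$ are then $O(|z|^{K+1-j})$. Consequently $\|\omega(z/\delta)E\|=O(\delta)$. Choose $\delta\le1/(4K)$ so small that this norm is at most $\eta_0/2$, and that Lemma 2(i) applies for $|z|\le2\delta$. Then choose $\eta$ so small that $\|V\|\le\eta$ implies $\|\omega(z/\delta)ZV\|\le\eta_0/2$.

Apply Lemma 3 to the flow $\omega(z/\delta)(ZV-E)$. The total response becomes $Z(\mathbf u+V)$ for $|z|\le\delta$. Dividing the measure by $Z$ gives (16). ∎

### E. Proof of Theorem 1

Set

$$n=\lceil2\delta^{-2}\ln N\rceil,\qquad \ell=\lfloor c_1\ln N\rfloor,\qquad d=K(n+1)^K+1,\qquad B=d\,n^r+1, \tag{17}$$

where $c_1>0$ is a small constant. Note that $B$ is bounded by a power of $\ln N$. All inputs beyond the first $n$ receive weight zero.

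Call a count vector $Y$ *typical* if $|Y/n-\mathbf u|\le\delta$. By Hoeffding's inequality [14], $Y$ is atypical with probability at most $2Ke^{-2\delta^2n}\le2KN^{-4}$.

*Step 1: the reserve.* Consider all selectors on the $n$ inputs with $\sum_m|S_m|=\ell$. For each selector and each $\varsigma$, take $B$ copies of each of the two players

$$\mathbf w^{\varsigma,\pm}=v^\varsigma\pm2^{-K-1}\mathbf d_{i_2}. \tag{18}$$

These players never have ties. Replacing one $\mathbf w^{\varsigma,-}$ by $\mathbf w^{\varsigma,+}$ changes the occupancy vector by $T_\varsigma(x)(\mathbf e_{x_{i_2}}-\mathbf e_{x_{i_1}})$.

The size of the reserve satisfies

$$N_R\le B\,2^{K-1}(n+1)^K\ell^K\binom n\ell K^\ell .$$

We have $\binom n\ell K^\ell\le(eKn/\ell)^\ell$, and $c_1\ln(1/c_1)\to0$ as $c_1\to0$. We can therefore fix $c_1<1$ so that $N_R\le N^{1/2}$ for large $N$.

The reserve is invariant under permutations of the $n$ inputs. Its occupancy vector thus has the form $N_R\mathbf u+\Delta(Y)$. The function $\Delta$ commutes with relabellings of the options, its components sum to zero, and $|\Delta|\le N_R$.

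*Step 2: the main population.* Let $N'=N-N_R$ and

$$V(p)=-\frac1{N'}\sum_Y\Delta(Y)\,\omega\big(4(np-Y)\big).$$

The terms have disjoint supports. Hence $V$ is a flow with $V(Y/n)=-\Delta(Y)/N'$ and $\|V\|=O(n^KN^{-1/2})$. For large $N$, Proposition 2 gives a probability measure $\nu$ with

$$N'\mathbf A_\nu(Y/n)=N'\mathbf u-\Delta(Y)\qquad\text{for all typical }Y. \tag{19}$$

Discard the null set of types that have a tie at some typical $Y$. For each remaining type, list the vectors $\mathbf A_\tau(Y/n)$ over all typical $Y$. This list takes finitely many values in a space of dimension at most $d-1$. By Carathéodory's theorem, its $\nu$-average is a convex combination of the lists of at most $d$ types $\tau_i$, with coefficients $\alpha_i$.

Take $\lfloor\alpha_iN'/n^r\rfloor$ teams of type $\tau_i$. This leaves $N''<dn^r$ players, to whom we give the weights $\mathbf d_1$.

There are now exactly $N$ players. By (19), their occupancy vector at a typical $Y$ differs from $N\mathbf u$ by the difference of two non-negative vectors. One comes from the omitted fractions of teams and the other from the last $N''$ players. Each has component sum $N''$, so

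$$|N_a-N/K|\le B-1\qquad\text{for typical }Y. \tag{20}$$

For typical $Y$ there are no ties, and the occupancies depend only on $x_1$ and $Y$. They commute with relabellings of the options.

*Step 3: removing the rounding error.* Call an input *good* if $Y$ is typical and all $K$ options occur among $x_1,\dots,x_\ell$. For a good input, let $a_1,\dots,a_K$ be the options in order of first appearance. Its *class* is the list of the sets $S_m=\{j\le\ell:x_j=a_m\}$ and the counts $Y_m^*=Y_{a_m}$.

By Step 2, the occupancy $N_{a_m}$ depends only on the class. Set the target for $N_{a_m}$ to $\lceil N/K\rceil$ if $m\le s$, and to $\lfloor N/K\rfloor$ otherwise. Let $q_m$ be the target minus the present value. By (20), $|q_m|\le B$. Also $\sum_mq_m=0$.

For each class and each $m\ge2$, take the selector that lists the triples $(S_k,\min S_k,Y_k^*)$ with $k=1$ first, $k=m$ second, and the others in increasing order. It belongs to the reserve and recognizes exactly the inputs of this class. Different pairs of a class and an index $m$ give different selectors.

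For each $\varsigma$, change $|q_m|$ copies of this selector's player $\mathbf w^{\varsigma,-}$ into $\mathbf w^{\varsigma,+}$ if $q_m\chi(\varsigma)>0$. Make the reverse change if $q_m\chi(\varsigma)<0$. The reserve contains enough copies, and the number of players stays the same.

By (8), these changes add $q_m(\mathbf e_{a_m}-\mathbf e_{a_1})$ to the occupancy vector on the given class, and nothing on any other input. After all changes, every good input has a balanced outcome and no ties. The occupancies on all other inputs are unchanged.

*Step 4: the exceptional inputs.* Some option is missing from $x_1,\dots,x_\ell$ with probability at most $Ke^{-\ell/K}=O(N^{-c_1/K})$. If $Y$ is nevertheless typical, (20) gives $D\le KB^2$ and $N_{\min}\ge N/K-B$. If $Y$ is atypical, we use $D\le N^2$ and $N_{\min}\ge0$.

Thus the probability of an input that is not good, the excess of $\langle D\rangle$ over its bound in (3), and the deficit of $\langle N_{\min}\rangle$ are all

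$$O\big(B^2N^{-c_1/K}+N^{-2}\big).$$

Theorem 1 follows with $c=c_1/(2K)$ and $C=3\delta^{-2}$. ∎

## V. Memory and repeated play

We first show that the memory cannot be of smaller order.

*Proof of Theorem 2.* Consider the constant input $x_j=a$ for all $j$. The $N_+$ players whose weights have a positive sum choose $a$. Every other player chooses uniformly among $K-1$ or $K$ options, and so adds at least $1/2$ to $\sum_b\operatorname{Var}N_b$.

If $N_+\le N/2$, the conditional mean of $D$ is at least $N/4$. Otherwise $D\ge(N/2-N/3)^2\ge N/4$. The $K$ constant inputs have total probability $K^{1-M}$. ∎

The weights of Theorem 1 have three further properties.

First, they form an approximate equilibrium. In a balanced round, a player who switches option ends up in a group of at least $\lfloor N/K\rfloor+1$ players. The group left behind has at most $\lfloor N/K\rfloor$, so the player loses. A unilateral change of strategy can therefore raise the probability of winning by at most $N^{-c}$.

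Second, if $K$ divides $N$, the profit is shared equally. The winning option of a balanced round is uniform, so every player wins with probability within $N^{-c}$ of $1/K$.

Third, if $K$ divides $N$, the result carries over to the true history. Start from a uniformly random history, and let the input consist of the last $M$ winning options. Draw an independent uniform option for each round, and use it as the lot whenever that round is balanced. Until the first input that is not good, the history coincides with a sequence of independent uniform symbols. A union bound shows that the first $T$ rounds are all balanced with probability at least $1-TN^{-c}$.

## VI. Summary and outlook

We have determined the optimal performance of Potts perceptrons in the multi-choice minority game. The fluctuations of order $\sqrt N$ found in [3] are unavoidable for Gaussian fields when $K\ge3$, but they are not a limitation of the perceptrons themselves. With strongly inhomogeneous weights on $O(\ln N)$ inputs, the players split as evenly as arithmetic permits on all but a polynomially small fraction of the inputs.

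Two questions remain open. The first concerns learning. Our weights are constructed, and we have not shown that a local rule finds them. The Hebbian rule of [3] adds the same vector to all players, so it conserves the differences between their weights and cannot create this structure.

The second concerns the constants. We have not optimized $c$, $C$ or $N_0$, and the proof may require very large $N$. For $K=3$, three different weight vectors suffice. It would be interesting to know how few are needed for $K\ge4$.
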